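\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacktriangleleft$}}{\end{proof}}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\att}{att}

\title{On bound vertices of longest paths}
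\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vertex of a path is bound if all its neighbours lie on the path.
Strengthening Thomassen's chord conjecture, Zhan conjectured that, in a $k$-connected graph, every longest path between two given vertices has at least $k-1$ internal bound vertices.
We prove this asymptotically for all graphs whose maximum degree $\Delta$ is subexponential in $k$, by showing that there are always at least $k-100(k^2\log\Delta)^{1/3}$ such vertices.
It follows that every longest cycle of such a graph has at least $(1/2-o(1))k^2$ chords.
Both leading terms are best possible.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{chord} of a cycle is an edge which joins two vertices of the cycle but does not belong to it.
In 1976, Thomassen conjectured that every longest cycle of a $3$-connected graph has a chord (see~\cite{Tho89}).
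This \emph{chord conjecture} is one of the best known problems on longest cycles.
It was verified by Zhang~\cite{Zha87} for planar graphs which are cubic or have minimum degree at least~$4$, by Thomassen~\cite{Tho97,Tho18} for cubic graphs, and by Birmel\'e~\cite{Bir08} for graphs with no $K_{3,3}$-minor.
Harvey~\cite{Har17} proved it for $n$-vertex graphs whose minimum degree is at least a suitable constant times $\sqrt n$ (see also~\cite{CP}), and Wu and Zhang~\cite{WZ25} proved it for graphs of circumference at least $n-\sqrt n$.

These results produce a single chord, but one expects higher connectivity to force much more.
Call a vertex of a path or cycle \emph{bound} if all its neighbours lie on that path or cycle.
A \emph{longest $(x,y)$-path} is a path of maximum length among those with endpoints $x$ and $y$.
In 2024, Zhan~\cite{Zhan24} proposed the following quantitative strengthening of the chord conjecture.

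\begin{conjecture}[Zhan]\label{conj:zhan}
Let $k\geq2$, and let $x$ and $y$ be distinct vertices of a $k$-connected graph.
Then every longest $(x,y)$-path has at least $k-1$ internal bound vertices.
\end{conjecture}

The value $k-1$ cannot be increased, as one sees by taking $x$ and $y$ in the smaller class of $K_{k,k+1}$.
Zhan reported that the conjecture holds for small graphs, and recorded an observation of Chen that its analogue for paths with free endpoints follows from a rotation argument.
Rotations are not available once both endpoints are fixed.
Li and Liu~\cite{LL24} proved the conjecture for cubic graphs when $k=2$, and also when $k=3$ and $x$ and $y$ are adjacent.
We are not aware of any earlier result in the direction of Conjecture~\ref{conj:zhan} for large $k$.

In this paper we establish the conjecture asymptotically, under a mild condition on the maximum degree.

\begin{theorem}\label{thm:main}
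Let $k\geq2$, let $G$ be a $k$-connected graph with maximum degree $\Delta$, and let $x,y\in V(G)$ be distinct.
Then every longest $(x,y)$-path in $G$ has at least
\[k-100\,(k^2\log\Delta)^{1/3}\]
internal bound vertices.
\end{theorem}

This is $(1-o(1))k$ whenever $\log\Delta=o(k)$.
In particular, it is so for all $k$-regular $k$-connected graphs, and for all $n$-vertex graphs whose connectivity grows faster than $\log n$.
Theorem~\ref{thm:main} does fall short of the full conjecture: it has a lower-order error term, and it gives no information when $\Delta\geq\mathrm{e}^{k/10^6}$.

In the same range, we determine asymptotically how few chords a longest cycle can have.

\begin{corollary}\label{cor:cycles}
Let $k\geq 2$, let $G$ be a $k$-connected graph with maximum degree $\Delta$, and set $g\coloneqq100(k^2\log\Delta)^{1/3}$.
Then every longest cycle of $G$ has at least $k-g$ bound vertices and at least $(k-g)(k-2)/2$ chords.
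\end{corollary}

A Hamilton cycle of $K_{k+1}$ has $(k+1)(k-2)/2$ chords, so the leading term is best possible here too.

Our proof builds on the forcing technique which Espuny D\'iaz, Gir\~ao, Granet and Kronenberg~\cite{EGGK26} developed to study $2$-factors of Hamiltonian graphs.
They apply a lemma of Thomassen~\cite{Tho97} to a random set of vertices in order to push a desirable edge into a Hamilton cycle while a prescribed set of edges is protected, and so contradict an extremal choice of the cycle.
Applied directly to our problem, this gives only about $k/2$ bound vertices.
The new ingredient which yields the correct constant is a way of letting the protected parts of the path take part in the forcing.

\section{Notation}

All graphs are finite and simple, and logarithms are natural.
If $\Gamma$ is a graph and $S\subseteq V(\Gamma)$, then $\Gamma-S$ is obtained by deleting the vertices of $S$, and $N_\Gamma(S)$ is the set of vertices with a neighbour in $S$.
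We call $S$ \emph{$\Gamma$-independent} if it spans no edge of $\Gamma$.

An $(x,y)$-path $P$ in a graph $G$ is always oriented from $x$ to $y$, and $v^+$ denotes the successor of a vertex $v\in V(P)\setminus\{y\}$.
We write $\cH(P)$ for the set of components of $G-V(P)$ and, once $P$ is fixed, we refer to its members simply as \emph{components}.
The \emph{attachments} of a component $H$ are the vertices of $P$ with a neighbour in $H$, and they form the set $\att(H)$.
So a vertex of $P$ is bound precisely when it is not an attachment of any component.
Any two attachments of $H$ are joined by a path whose interior is non-empty and contained in $H$; we call this a path \emph{through $H$}.

\section{Proof overview}\label{sec:overview}

Suppose that $P$ is a longest $(x,y)$-path with only $b\leq k-g$ internal bound vertices.
We aim to construct a longer $(x,y)$-path.

\subsection{Forcing with protected edges}

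Close $P$ into a cycle with an auxiliary edge $xy$.
Let $S$ be a set of vertices of $P$, no two of them consecutive, and suppose that each vertex next to $S$ on $P$ can be linked to $S$ through some component.
Regard these links as the desirable edges.
Thomassen's lemma (Lemma~\ref{lem:thomassen}) then reroutes the cycle along some of them, and it keeps every edge which is not incident to $S$.
Since links have interior vertices, we can hope that the new path is longer.

A bound vertex has no links, so the edges at the bound vertices have to be protected.
In~\cite{EGGK26}, edges are protected by keeping $S$ away from them.
For us, this excludes up to $2b$ vertices, while a component may have only $k$ attachments.
This approach therefore stops working at $b\approx k/2$.

\subsection{Using the protected paths}

The protected edges form subpaths of $P$, which we call \emph{segments}; a vertex incident to no protected edge is a trivial segment.
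If a component is attached to both ends of a segment, then a link through it may enter the segment at whichever end is free.
So we may contract the segment and use it as a vertex of $S$.
A count shows that each component can use about $k-b$ segments in this way (Lemma~\ref{lem:count}), which is exactly the slack that we have.

There is a price to pay.
The new cycle may reach a contracted segment $Q$ twice through the same component, which might be a single vertex.
We must then bypass $Q$.
For a trivial segment this costs nothing, as in Thomassen's work on cubic graphs~\cite{Tho97}, but in general it may cost many vertices.
We prepare for this by reserving two further components with which $Q$ can be reinserted elsewhere, in place of one bound vertex (Lemma~\ref{lem:force}).

\subsection{Choosing the segments}

Components which can use many trivial segments are served by a random set.
The remaining ones all attach to the fewer than $k$ non-trivial segments, so their attachments overlap heavily.
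This provides the reinsertion structures for all but a few exceptional components.
We give up on those, and must then keep $S$ away from their attachments, of which there may be very many.
However, a $C_4$-switch shows that each exceptional component costs every other component at most two of its options (Lemma~\ref{lem:switch}), and this loss is affordable.

\section{Preliminaries}

\subsection{The local lemma}

We need the symmetric form of the Lov\'asz local lemma~\cite{EL75} (see~\cite[Chapter~5]{AS16}).

\begin{lemma}\label{lem:LLL}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $d$ of the others.
If $\mathrm{e}p(d+1)\leq1$, then with positive probability none of them occurs.
\end{lemma}

\subsection{Thomassen's lemma}

The next result is proved with the lollipop method of Thomason~\cite{Tho78}.
Its final assertion is essential for us.

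\begin{lemma}[{Thomassen~\cite[Theorem~2.2]{Tho97}}]\label{lem:thomassen}
Let $\Gamma$ be a graph with a Hamilton cycle $\cC$, and let $S\subseteq V(\Gamma)$ be a non-empty $\cC$-independent set.
Suppose that every vertex of $N_{\cC}(S)$ is joined to $S$ by an edge of $\Gamma$ which is not in $\cC$.
Then $\Gamma$ has a Hamilton cycle $\cC'$ such that $\cC'-S=\cC-S$ and some vertex of $S$ is incident to exactly one edge of $E(\cC)\cap E(\cC')$.
\end{lemma}

Thomassen assumes that every vertex outside $S$ is joined to $S$ by an edge not in $\cC$ (see also the statement in~\cite[Section~4]{GJLSZ}).
As observed in~\cite{EGGK26}, the version above follows from his.
Indeed, join each vertex outside $S\cup N_{\cC}(S)$ to an arbitrary vertex of $S$.
Such a vertex already has degree $2$ in $\cC-S$, so the added edges cannot appear in $\cC'$.
Thomassen~\cite{Tho98} was the first to find sets $S$ by means of the local lemma, and this was done in the presence of prescribed edges in~\cite{GJLSZ}.

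\subsection{Switches}

The following facts are standard.
Part~\ref{it:switch} is the $C_4$-switch with crossing chords from~\cite{EGGK26}, with paths through components in place of the chords; compare~\cite[Lemma~1]{WZ25}.

\begin{lemma}\label{lem:switch}
Let $P$ be a longest $(x,y)$-path in a $k$-connected graph, and let $H\in\cH(P)$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:consec} No two attachments of $H$ are consecutive on $P$.
\item\label{it:size} We have $\lvert\att(H)\rvert\geq k$.
\item\label{it:switch} For each $H'\in\cH(P)\setminus\{H\}$, at most one vertex $v\in\att(H)$ satisfies $v^+\in\att(H')$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v,v^+\in\att(H)$, then replacing the edge $vv^+$ by a path through $H$ lengthens $P$.
This proves~\ref{it:consec}.
It follows that $\att(H)\neq V(P)$, so $\att(H)$ is a vertex cut, and \ref{it:size} holds.

For \ref{it:switch}, suppose that $u$ and $v$ are two such vertices, with $u$ preceding $v$.
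Follow $P$ from $x$ to $u$, pass through $H$ to $v$, follow $P$ backwards to $u^+$, pass through $H'$ to $v^+$, and follow $P$ to $y$.
The result is an $(x,y)$-path longer than $P$, a contradiction.
\end{proof}

\section{Proof}

Throughout this section, $G$ is a $k$-connected graph with maximum degree $\Delta$, and $P$ is a longest $(x,y)$-path in $G$ with exactly $b$ internal bound vertices.
We write $\cH\coloneqq\cH(P)$.
In Section~\ref{sec:segments} we cut $P$ into segments.
In Section~\ref{sec:force} we describe a configuration which forces a longer path, and in Section~\ref{sec:find} we find this configuration when $b$ is too small.
We deduce our results in Section~\ref{sec:derive}.

\subsection{Cutting the path into segments}\label{sec:segments}

Let $B$ consist of $x$, $y$ and the internal bound vertices of $P$, so that $|B|=b+2$.
Deleting from $P$ all edges with no endpoint in $B$ leaves a collection of subpaths, which we call \emph{pieces}.
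A \emph{segment} is a piece which contains neither $x$ nor $y$, and it is \emph{trivial} if it is a single vertex.
Each non-trivial segment contains an internal bound vertex, so there are at most $b$ of them.

Exactly two edges of $P$ leave any given segment $Q$.
We call their endpoints outside $Q$ the \emph{neighbours} of $Q$.
Neither neighbour lies in $B$, so each of them is an attachment of some component.
Two segments are \emph{consecutive} if an edge of $P$ joins them.

We say that a component $H$ \emph{grips} a segment $Q$ if the vertices of $Q$ lie alternately in $\att(H)$ and in $B$, beginning and ending in $\att(H)$.
In particular, $H$ grips a trivial segment if and only if it is attached to its only vertex.

\begin{lemma}\label{lem:count}
Every component grips at least $k-b-4$ segments.
\end{lemma}

\begin{proof}
Let $H\in\cH$, and note that $\att(H)\cap B\subseteq\{x,y\}$.
Every edge of a piece $Q$ has an endpoint in $B$, and so
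\[|V(Q)\cap(\att(H)\setminus B)|\leq|V(Q)\setminus B|\leq|V(Q)\cap B|+1.\]
If both inequalities are equalities, then the vertices of $Q$ lie alternately in $\att(H)\setminus B$ and in $B$, beginning and ending outside $B$.
In that case $Q$ is a segment and $H$ grips it.
Summing over all pieces shows that, if $H$ grips $s$ segments, then $\lvert\att(H)\setminus B\rvert\leq|B|+s$.
By Lemma~\ref{lem:switch}\,\ref{it:size}, we obtain $k-2\leq b+2+s$.
\end{proof}

Given $\cA\subseteq\cH$, we say that a segment is \emph{$\cA$-blocked} if one of its neighbours is an attachment of a member of $\cA$.

\begin{lemma}\label{lem:blocked}
For every $\cA\subseteq\cH$, each component grips at most $2|\cA|$ segments which are $\cA$-blocked.
\end{lemma}

\begin{proof}
Let $H,H'\in\cH$, and consider the segments which are gripped by $H$ and have a neighbour in $\att(H')$.
Both ends of such a segment lie in $\att(H)$.
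If $H=H'$, then there are no such segments, by Lemma~\ref{lem:switch}\,\ref{it:consec}.
If $H\neq H'$, then Lemma~\ref{lem:switch}\,\ref{it:switch} shows that at most one of them is immediately followed by a vertex of $\att(H')$.
The same lemma, with $H$ and $H'$ interchanged, shows that at most one is immediately preceded by a vertex of $\att(H')$.
Now sum over all $H'\in\cA$.
\end{proof}

\subsection{Forcing a longer path}\label{sec:force}

\begin{definition}\label{def:system}
A \emph{forcing system} consists of a non-empty set $\cS$ of segments, no two of them consecutive, a set $\cH'\subseteq\cH$, and a map $\sigma\colon\cH'\to\cS$, which satisfy the following properties.
\begin{enumerate}[label=\rm(F\arabic*)]
\item\label{F1} Each $H\in\cH'$ grips $\sigma(H)$.
\item\label{F2} Each neighbour of a segment in $\cS$ is an attachment of some member of $\cH'$.
\item\label{F3} For each non-trivial $Q\in\cS$, there is a non-trivial segment $R_Q\notin\cS$ which is gripped by at least three members of $\sigma^{-1}(Q)$.
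Moreover, the segments $R_Q$ are pairwise distinct.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:force}
No forcing system exists.
\end{lemma}

\begin{proof}
Suppose that $(\cS,\cH',\sigma)$ is a forcing system.
Let $\cC$ be the cycle obtained from $P$ by adding an edge $xy$ and contracting each $Q\in\cS$ to a single vertex, which we also call $Q$.
Then $\cS$ is $\cC$-independent, it contains neither $x$ nor $y$, and $N_{\cC}(\cS)$ is the set of all neighbours of the segments in $\cS$.

For each $v\in N_{\cC}(\cS)$, use \ref{F2} to fix some $H_v\in\cH'$ with $v\in\att(H_v)$.
Add to $\cC$ an edge from $v$ to $\sigma(H_v)$, and call it a \emph{link via $H_v$}.
No link is parallel to an edge of $\cC$.
Indeed, by \ref{F1}, this would make $v$ and an end of $\sigma(H_v)$ consecutive attachments of $H_v$, contrary to Lemma~\ref{lem:switch}\,\ref{it:consec}.
Let $\Gamma$ be the union of $\cC$ and all the links.
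Note that all links via a given component $H$ are incident to the same member of $\cS$, namely $\sigma(H)$.

By Lemma~\ref{lem:thomassen}, $\Gamma$ has a Hamilton cycle $\cC'$ with $\cC'-\cS=\cC-\cS$ in which some $Q_0\in\cS$ is incident to exactly one link.
In particular, $\cC'$ contains the edge $xy$, as well as every segment which is not in $\cS$.
We delete the edge $xy$, and turn what remains of $\cC'$ into an $(x,y)$-path $P'$ of $G$ by treating each $Q\in\cS$ as follows.

Suppose first that the two edges of $\cC'$ at $Q$ are not two links via the same component.
We then expand $Q$ back into a subpath of $P$.
Any edge of $\cC$ which $\cC'$ uses at $Q$ returns to its original end of $Q$.
We assign the remaining ends of $Q$ to the links, regarding the only vertex of a trivial segment as both of its ends.
Each link via a component $H$ is replaced by a path through $H$ to its assigned end, which is possible by \ref{F1}.
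We keep all vertices of $Q$, and gain at least one vertex outside $P$ for each link.

Suppose now that the two edges of $\cC'$ at $Q$ are links $vQ$ and $v'Q$ via the same component $H$.
We replace them by a path from $v$ to $v'$ through $H$.
This gains at least one vertex and loses the vertices of $Q$, so there is no net loss if $Q$ is trivial.
If $Q$ is non-trivial, then \ref{F3} gives distinct $H_1,H_2\in\sigma^{-1}(Q)\setminus\{H\}$ which grip $R_Q$.
By \ref{F1}, they also grip $Q$.
Let $r,z,r'$ be the first three vertices of $R_Q$, so that $r,r'\in\att(H_1)\cap\att(H_2)$.
The path $rzr'$ lies in $\cC'$ because $R_Q\notin\cS$.
We replace it by a path which starts at $r$, passes through $H_1$ to one end of $Q$, traverses $Q$, and passes through $H_2$ to $r'$.
Altogether, we keep all vertices of $Q$, lose the vertex $z$, and gain at least one vertex in each of $H$, $H_1$ and $H_2$.

The operations for $Q$ use only components in $\sigma^{-1}(Q)$, and each of these at most once.
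The segments $R_Q$ are pairwise distinct and do not belong to $\cS$.
Hence the operations do not interfere with one another, and they produce an $(x,y)$-path $P'$ in $G$.
No member of $\cS$ causes a net loss of vertices, and $Q_0$ causes a net gain.
So $P'$ is longer than $P$, a contradiction.
\end{proof}

\subsection{Finding a forcing system}\label{sec:find}

\begin{lemma}\label{lem:find}
Let $g\coloneqq100(k^2\log\Delta)^{1/3}$.
If $b<k-g$, then there exists a forcing system.
\end{lemma}

\begin{proof}
We have $g<k\leq\Delta$, and therefore
\begin{equation}\label{eq:g}
g=10^6(k/g)^2\log\Delta\geq10^6\log\Delta.
\end{equation}
In particular, $g$ and $\Delta$ are both larger than $10^5$.
Let $m\coloneqq\lceil11k\log\Delta/g\rceil$.
Then $m\leq12k\log\Delta/g$, which gives
\begin{equation}\label{eq:m}
m\leq\frac{16km}{g}\leq\frac{192k^2\log\Delta}{g^2}\leq\frac{g}{1000}.
\end{equation}

By Lemma~\ref{lem:count}, every component grips more than $g-4$ segments.
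Call a component \emph{rich} if it grips at least $g/3$ trivial segments, and \emph{poor} otherwise.
Each poor component grips at least $g/2$ non-trivial segments.
There are fewer than $k$ non-trivial segments, and a component which grips one of them is attached to its first vertex.
Thus there are at most $k\Delta\leq\Delta^2$ poor components.

Call a non-trivial segment \emph{popular} if it is gripped by at least $4m$ poor components.
Let $\cA$ be the set of poor components which grip fewer than $g/4$ popular segments.
Each member of $\cA$ grips more than $g/4$ non-trivial segments which are not popular, so double counting gives $|\cA|\cdot g/4\leq4mk$.
By \eqref{eq:m}, we have
\begin{equation}\label{eq:A}
|\cA|\leq g/1000.
\end{equation}
From now on, \emph{blocked} means $\cA$-blocked.
We first deal with the poor components outside $\cA$.

\begin{claim}\label{cl:poor}
There is a set $\cS_1$ of at most $m$ popular segments, none of them blocked and no two of them consecutive, such that every poor component outside $\cA$ grips a member of $\cS_1$.
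\end{claim}

\begin{claimproof}
We choose the segments one at a time.
Suppose that fewer than $m$ have been chosen, and let $\cU$ be the set of poor components outside $\cA$ which grip none of them.
If $\cU$ is empty, we stop.
Otherwise, by Lemma~\ref{lem:blocked}, \eqref{eq:m} and \eqref{eq:A}, each member of $\cU$ grips at least
\[g/4-2|\cA|-2m\geq g/5\]
popular segments which are neither blocked nor consecutive with a chosen segment.
As there are fewer than $k$ popular segments, one such segment is gripped by at least $|\cU|g/(5k)$ members of $\cU$.
We choose it next.
If the process runs for $m$ steps, then the number of components left in $\cU$ is at most
\[\Delta^2\left(1-\frac{g}{5k}\right)^m\leq\Delta^2\exp\left(-\frac{11}{5}\log\Delta\right)<1.\qedhere\]
\end{claimproof}

Next, we reserve the components and segments which are needed for \ref{F3}.

\begin{claim}\label{cl:helpers}
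There are pairwise disjoint sets $\cH_Q$ of three poor components, and pairwise distinct non-trivial segments $R_Q\notin\cS_1$, for $Q\in\cS_1$, such that every member of $\cH_Q$ grips both $Q$ and $R_Q$.
\end{claim}

\begin{claimproof}
We treat the members $Q$ of $\cS_1$ in turn.
Since $Q$ is popular, it is gripped by at least $4m-3m=m$ poor components which have not been used earlier.
Each of these grips at least $g/2-2m\geq g/4$ non-trivial segments which are not in $\cS_1$ and have not been used earlier.
There are fewer than $k$ non-trivial segments, while $mg/4\geq11k/4>2k$.
Hence one of these segments is gripped by three of these components, and we take them as $R_Q$ and $\cH_Q$.
\end{claimproof}

We now turn to the rich components.
Call a trivial segment \emph{eligible} if it is neither blocked nor consecutive with a member of $\cS_1$.
We identify each trivial segment with its vertex.

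\begin{claim}\label{cl:rich}
There is a set $\cS_0$ of eligible segments, no two of them consecutive, such that every rich component grips a member of $\cS_0$.
\end{claim}

\begin{claimproof}
By Lemma~\ref{lem:blocked}, \eqref{eq:m} and \eqref{eq:A}, each rich component $H$ grips at least $g/3-2|\cA|-2m\geq g/4$ eligible segments.
Fix a set $T_H\subseteq\att(H)$ of exactly $t\coloneqq\lceil g/4\rceil$ of them.
Mark each vertex of $P$ independently with probability $1/2$, and let $\cS_0$ be the set of eligible $v$ such that $v$ is marked and $v^+$ is not.
No two members of $\cS_0$ are consecutive.

For each rich $H$, let $E_H$ be the event that $\cS_0\cap T_H=\varnothing$.
By Lemma~\ref{lem:switch}\,\ref{it:consec}, the pairs $\{v,v^+\}$ with $v\in T_H$ are pairwise disjoint.
So $E_H$ is determined by the marks of $2t$ vertices and, by \eqref{eq:g},
\[\mathbb{P}[E_H]=(3/4)^t\leq\mathrm{e}^{-g/16}\leq\Delta^{-10}.\]
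The mark of a vertex $w$ is relevant to $E_H$ only if $w$ or its predecessor is an attachment of $H$, and this holds for at most $2\Delta$ components $H$.
Each event is therefore mutually independent of all but at most $4t\Delta\leq4\Delta^2$ others.
By Lemma~\ref{lem:LLL}, with positive probability none of the events occurs.
\end{claimproof}

Let $\cS\coloneqq\cS_0\cup\cS_1$ and $\cH'\coloneqq(\cH\setminus\cA)\cup\bigcup_{Q\in\cS_1}\cH_Q$.
By construction, no member of $\cS$ is blocked and no two are consecutive.
For each $Q\in\cS_1$ and $H\in\cH_Q$, set $\sigma(H)\coloneqq Q$.
Every other $H\in\cH'$ lies outside $\cA$, so Claims~\ref{cl:poor} and~\ref{cl:rich} allow us to choose a segment $\sigma(H)\in\cS$ which $H$ grips.
Then \ref{F1} holds.
Each neighbour of a segment in $\cS$ is an attachment of some component, and this component is not in $\cA$ because the segment is not blocked.
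So \ref{F2} holds, and \ref{F3} follows from Claim~\ref{cl:helpers}.

It remains to check that $\cS$ is non-empty.
If $\cH$ were empty, then all internal vertices of $P$ would be bound, and so $b=|V(G)|-2\geq k-1$, contrary to our assumption.
Hence there is a component.
It grips more than $g-4>2|\cA|$ segments, so by Lemma~\ref{lem:blocked} some segment is not blocked.
A neighbour of that segment is an attachment of some $H\in\cH\setminus\cA$, and $\sigma(H)\in\cS$.
\end{proof}

\subsection{Deriving Theorem~\ref{thm:main} and Corollary~\ref{cor:cycles}}\label{sec:derive}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $b<k-100(k^2\log\Delta)^{1/3}$, then Lemma~\ref{lem:find} provides a forcing system, which contradicts Lemma~\ref{lem:force}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
Let $C$ be a longest cycle of $G$, and let $P$ be obtained from $C$ by deleting an edge $xy$.
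Then $P$ is a longest $(x,y)$-path, since any longer one would form a longer cycle together with $xy$.
As $V(P)=V(C)$, Theorem~\ref{thm:main} gives at least $k-g$ bound vertices of $C$.
Each of them has degree at least $k$, and so is incident to at least $k-2$ chords.
Every chord is counted at most twice.
\end{proof}

\section{Concluding remarks}

Two obstacles separate Theorem~\ref{thm:main} from Conjecture~\ref{conj:zhan}.
The first is the dependence on the maximum degree.
We used it only to limit the number of components which are attached to a single vertex of $P$.
This was needed to bound the number of greedy steps in Claim~\ref{cl:poor} and the dependencies in Claim~\ref{cl:rich}.

\begin{problem}
Does every longest $(x,y)$-path in a $k$-connected graph have at least $(1-o(1))k$ internal bound vertices, with an error term which does not depend on the maximum degree?
\end{problem}

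The second obstacle is the error term.
We have not tried to optimise it, but it cannot be removed by better bookkeeping alone.
When $b$ is close to $k$, a component may be attached to the predecessors of all the bound vertices and to almost nothing else.
It then grips hardly any segments, so one would need links which enter a segment at one prescribed end.
Lemma~\ref{lem:thomassen} does not provide for this.
Our proof never uses the chords at the bound vertices, and these may help to overcome the difficulty.

\begin{problem}
Is there a constant $K$ such that Conjecture~\ref{conj:zhan} holds for every $k$-connected graph with $k\geq K\log\Delta$?
\end{problem}

\end{document}
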